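# Critical mass, uniform exponential stability and the sharp fast-reaction rate in a bulk–surface model of cell polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Röger and Velázquez showed that steady states of a bulk–surface reaction–diffusion system converge along subsequences to solutions of a nonlocal obstacle problem. They found a critical mass for polarization when the cell is a ball or the cytosolic diffusivity is infinite. We treat every cell shape and every diffusivity, and we find the law by which the inactive region opens below the critical mass. We prove that the reaction–diffusion system itself has a unique steady state of each mass. It attracts solutions at an exponential rate independent of the mass and of the fast-reaction parameter ε. The error of the obstacle approximation is O(√ε), uniformly in time and mass, and this order is sharp.

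## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a bounded domain with connected $C^3$ boundary $\Gamma$. Fix $a_1,a_2\ge0$, $a_3,\dots,a_6>0$ and $D_0>0$, and let $D\in[D_0,\infty]$. The signal $c(x,t)$ is measurable, with $0<c_0\le c\le c_1$. For $0<\varepsilon\le1$ put

$$\beta_\varepsilon(U)=\frac U{\varepsilon+U},\qquad \gamma_\varepsilon(U)=c+\varepsilon a_1+\frac{\varepsilon a_2U}{\varepsilon a_3+U},\qquad F_\varepsilon(U,v)=\gamma_\varepsilon(U)v-a_4\beta_\varepsilon(U).$$

The rescaled system of [1, 2], for nonnegative $X=(U,v,w)$, is

$$\begin{aligned}
\partial_tU&=\Delta U+F_\varepsilon(U,v)&&\text{on }\Gamma,\\
\varepsilon\partial_tv&=\varepsilon\Delta v-F_\varepsilon(U,v)-a_5v+a_6w&&\text{on }\Gamma,\\
\varepsilon\partial_tw&=D\Delta w\ \text{ in }\Omega,\qquad D\partial_nw=a_5v-a_6w&&\text{on }\Gamma.
\end{aligned}\tag{S$_\varepsilon$}$$

The case $\varepsilon=1$ is the unscaled model. The limit problem is

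$$\begin{aligned}
&\partial_tu=\Delta u+cv-a_4\xi,\qquad 0=-cv+a_4\xi-a_5v+a_6w,\\
&\Delta w=0\ \text{ in }\Omega,\qquad D\partial_nw=a_5v-a_6w,\\
&u\ge0,\qquad 0\le\xi\le1,\qquad u\xi=u.
\end{aligned}\tag{S$_0$}$$

Solutions are weak solutions in the usual energy spaces. Let $\mathcal W=H^1(\Omega)$ if $D<\infty$, and let $\mathcal W$ be the constants if $D=\infty$. The equation for $w(t)\in\mathcal W$ means

$$\varepsilon\langle\partial_tw,\chi\rangle+D\int_\Omega\nabla w\cdot\nabla\chi=\int_\Gamma(a_5v-a_6w)\chi\qquad(\chi\in\mathcal W).$$

Here and below, bulk gradient terms are omitted when $D=\infty$.

Unmarked integrals are over $\Gamma$, and $\bar f$ is the mean of $f$ over $\Gamma$. We write

$$g=\frac c{c+a_5},\qquad \mu=a_4(1-g),\qquad \ell=\frac{a_6}D,\qquad \|X\|_\varepsilon=\|U\|_1+\varepsilon\|v\|_1+\varepsilon\|w\|_{L^1(\Omega)}.$$

The conserved *mass* is $m=\|X\|_\varepsilon$ for (S$_\varepsilon$) and $m=\int u$ for (S$_0$). A steady state of (S$_0$) is *polarized* if both $\{u=0\}$ and $\{u>0\}$ have positive area.

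### 1.2 Previous results

* Niethammer, Röger and Velázquez [1, Theorems 3.2, 4.2] proved that steady states of (S$_\varepsilon$) converge along subsequences to steady states of (S$_0$). They obtained a critical mass for $D=\infty$ [1, Theorem 3.7], and for $D<\infty$ when $\Omega$ is a ball [1, Theorem 4.11]. They left other domains open.
* Logioti, Niethammer, Röger and Velázquez [2] proved convergence of (S$_\varepsilon$) to (S$_0$) on bounded time intervals, by compactness. For (S$_0$) on general domains they proved $L^1$-contraction, and uniqueness and global stability of steady states.
* Later papers treat continuity and jumps of the support [3, 4] and the limit $m\to0$ [5, 6].

To my knowledge, no rate was known either as $t\to\infty$ or as $\varepsilon\to0$. Uniqueness of steady states for $\varepsilon>0$ and the behaviour just below the critical mass were also unknown.

### 1.3 New results

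For a continuous signal $c=c(x)$ and $f\in L^2(\Gamma)$, let $Lf$ be the trace of the solution $z\in\mathcal W$ of the Robin problem

$$\frac D{a_6}\int_\Omega\nabla z\cdot\nabla\chi+\int gz\chi=\int f\chi\qquad(\chi\in\mathcal W).\tag{1.1}$$

This operator was introduced in [2]. Put $Kf=gLf$. Taking $\chi=1$ gives $\int Kf=\int f$. We can therefore define $u_*$ and $m_*$ by

$$\Delta u_*=\mu-K\mu,\qquad \min_\Gamma u_*=0,\qquad m_*=\int u_*.$$

**Theorem 1 (critical mass and onset law).** Let $c=c(x)$ be continuous, and let $u$ be the steady state of (S$_0$) with mass $m>0$.

**(a)** If $m\ge m_*$, then $u=u_*+(m-m_*)/|\Gamma|$. If $m<m_*$, then $u$ is polarized. Moreover, $m_*>0$ if and only if $c$ is not constant.

**(b)** If $\delta=m_*-m>0$, then
$$|\{u=0\}|\ge \frac{\delta}{C\log(e+1/\delta)},$$
with $C$ independent of $m$.

**(c)** Suppose that $u_*(x_0)=0$ and $u_*(x)\ge\nu|x-x_0|^2$ on $\Gamma$ for some $\nu>0$. Then $\Delta u_*(x_0)>0$, and as $\delta\downarrow0$,

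$$|\{u=0\}|=\Big(\frac{4\pi}{|\Gamma|\,\Delta u_*(x_0)}+o(1)\Big)\frac{\delta}{\log(1/\delta)}.$$

Part (a) answers the question left open in [1], but it is a short step from the uniqueness theorem of [2]. Parts (b) and (c) are new even for a ball and for $D=\infty$.

The main results are the next two theorems. Fix $V>a_4/c_0$. Call $X$ *admissible* if

$$0\le U\in L^2(\Gamma),\qquad 0\le v\le V,\qquad 0\le a_6w\le a_5V,$$

with $w$ constant if $D=\infty$. From now on assume

$$\varepsilon\,a_2V\max(a_3,1/a_3)\le a_4.\tag{1.2}$$

A suitable $V$ exists exactly when $\varepsilon a_2\max(a_3,1/a_3)<c_0$. This covers all small $\varepsilon$, and also the unscaled model with weak feedback.

A constant is *structural* if it depends only on $\Omega,a_1,\dots,a_6,c_0,c_1,D_0,V$. In particular, it does not depend on $\varepsilon$, $D$, the mass or the admissible initial data.

**Theorem 2 (uniform exponential contraction).** There is a structural $\lambda>0$ with the following properties.

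**(a)** For every measurable signal $c(x,t)\in[c_0,c_1]$, any two solutions of (S$_\varepsilon$) with admissible data of equal mass satisfy
$$\|X_1(t)-X_2(t)\|_\varepsilon\le2e^{-\lambda t}\|X_1(0)-X_2(0)\|_\varepsilon .$$

**(b)** If $c=c(x)$, then (S$_\varepsilon$) has exactly one steady state of each mass, and it is admissible. Every solution with bounded $v(0),w(0)$ becomes admissible in finite time, and so converges to the steady state of its mass at rate $\lambda$.

**(c)** If $c$ is Lipschitz in $(x,t)$, any two solutions of (S$_0$) of equal mass satisfy
$$\|u_1(t)-u_2(t)\|_1\le2e^{-\lambda t}\|u_1(0)-u_2(0)\|_1 .$$

**Theorem 3 (sharp rate).** Let $c$ be Lipschitz on $\Gamma\times[0,\infty)$. There is a constant $C$, depending only on the structural data and the Lipschitz constant, such that (a) and (b) hold.

**(a)** Every admissible solution of (S$_\varepsilon$) and every solution of (S$_0$) satisfy
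$$\sup_{t\ge0}\|U_\varepsilon(t)-u(t)\|_1\le\|U_\varepsilon(0)-u(0)\|_1+C\sqrt\varepsilon .$$

**(b)** If $c=c(x)$, the steady states of any common mass $m>0$ satisfy
$$\|U_\varepsilon-u\|_{H^1(\Gamma)}+\|U_\varepsilon-u\|_{L^\infty(\Gamma)}\le C\sqrt\varepsilon .$$

**(c)** The order $\sqrt\varepsilon$ is optimal in (a) and (b). For every smooth $\Omega$ and every $D$, there are a smooth positive signal and a mass whose steady states satisfy $\liminf_{\varepsilon\to0}\varepsilon^{-1/2}\|U_\varepsilon-u\|_1>0$.

**Corollary 4 (the threshold for $\varepsilon>0$).** Let $c=c(x)$ be Lipschitz. For all $m>0$, the steady state of (S$_\varepsilon$) satisfies
$$\Big|\min_\Gamma U_\varepsilon-\frac{(m-m_*)_+}{|\Gamma|}\Big|\le C\sqrt\varepsilon .$$
If $m<m_*$, there is $M$ such that $|\{U_\varepsilon\le M\varepsilon\}|\ge1/M$ for all $\varepsilon\le1/M$.

Thus the unscaled concentration $U_\varepsilon/\varepsilon$ is of order $1/\varepsilon$ everywhere when $m>m_*$. When $m<m_*$, it stays bounded on a set whose area is bounded below.

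**Methods.** The use of order preservation together with a conserved mass is classical for qualitative convergence; see [8]. Our proof of Theorem 2 starts from Doeblin's minorization idea; see [9] for related mixing results on diffusions with jumps. The main new step is a bootstrap, specific to two-dimensional membranes, that makes the mixing rate independent of the linearized deactivation rate. Theorem 3 combines the standard inequality for bounded penalizations (cf. [7]) with test functions that cancel the bulk–surface coupling exactly.

## 2. Preliminaries

We use four standard facts.

**(F1)** The semigroup $e^{t\Delta}$ on $\Gamma$ preserves positivity and integrals. If $\bar f=0$, then $\|e^{t\Delta}f\|_\infty\le C_\Gamma t^{-1}\|f\|_1$ for all $t>0$.

**(F2)** Let $\mathcal Ef$ be harmonic in $\Omega$, with $\partial_n\mathcal Ef=f-\bar f$ and $\int_\Gamma\mathcal Ef=0$. The Neumann-to-Dirichlet map $Tf=\mathcal Ef|_\Gamma$ is symmetric and nonnegative. It is bounded from $L^p(\Gamma)$ to $W^{1,p}(\Gamma)$ for $1<p<\infty$ [1, Proposition A.1]. By duality it is bounded from $H^{-1}(\Gamma)$ to $L^2(\Gamma)$.

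**(F3)** For $\ell>0$, let $p_\ell(\tau,x,y)$ be the heat kernel of $\Omega$ with boundary condition $\partial_nz+\ell z=0$. It is continuous and strictly positive on $(0,\infty)\times\overline\Omega\times\overline\Omega$, and it decreases in $\ell$.

**(F4)** The Green function of $-\Delta$ on $\Gamma$ satisfies $\mathcal G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+O(1)$.

**Lemma 5.** The following statements do not require (1.2).

1. Admissible data generate a unique solution of (S$_\varepsilon$), and it stays admissible.
2. Every steady state of (S$_\varepsilon$) is admissible. Every solution of (S$_0$) obeys the same bounds on $v$ and $w$.
3. As $\varepsilon\to0$, admissible solutions with fixed $U(0)$ converge along a subsequence to a solution of (S$_0$) with that initial value, and $\beta_\varepsilon(U_\varepsilon)\overset*\rightharpoonup\xi$. Likewise, steady states of mass $m$ converge along a subsequence to a steady state of mass $m$.

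*Proof.* Let $\Phi(s)=(s-a_5V)_+-s_-$. Test the $v$-equation with $\Phi(a_5v)$ and the $w$-equation with $\Phi(a_6w)$. Writing $F$ for the reaction term, we get

$$\begin{aligned}
&\frac\varepsilon2\frac d{dt}\Big(\frac1{a_5}\int\Phi(a_5v)^2+\frac1{a_6}\int_\Omega\Phi(a_6w)^2\Big)+\frac D{a_6}\int_\Omega|\nabla\Phi(a_6w)|^2\\
&\qquad+\int(a_5v-a_6w)\big(\Phi(a_5v)-\Phi(a_6w)\big)+\int F\,\Phi(a_5v)\le0 .
\end{aligned}\tag{2.1}$$

(1) The truncated reaction $F=F_\varepsilon(U_+,\min(v_+,V))$ is globally Lipschitz, so the truncated system has a unique global solution. Since $F\ge0$ where $U\le0$, we have $U\ge0$. Since $F\,\Phi(a_5v)\ge0$, (2.1) gives the bounds on $v$ and $w$. The same inequality applies to any solution of the untruncated system, which gives uniqueness.

(2) The time derivative in (2.1) is now absent, and $F\,\Phi(a_5v)>0$ wherever $v\notin[0,V]$. Hence $0\le v\le V$. The remaining two terms give $\Phi(a_6w)=0$, first on $\Gamma$ and then in $\Omega$.

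(3) This is the compactness argument of [1, 2]. The functions $v_\varepsilon,w_\varepsilon,\beta_\varepsilon(U_\varepsilon),F_\varepsilon$ are uniformly bounded. Hence $U_\varepsilon$ is locally bounded in the energy space and precompact in $L^2_{\rm loc}$, and $\nabla w_\varepsilon$ is bounded in $L^2_{\rm loc}$. Pass to the limit in the weak formulation. The relation $u\xi=u$ follows from $0\le U(1-\beta_\varepsilon(U))\le\varepsilon$. ∎

## 3. Proof of Theorem 1

The operator $L$ is symmetric, and it has three further properties.

* *$L$ is bounded from $L^4(\Gamma)$ to $C(\Gamma)$.* The trace theorem gives $\|Lf\|_4\le C\|f\|_2$. Now apply (F2) to the identity $Lf=\overline{Lf}+\ell T(f-Kf)$.
* *If $f\ge0$ and $f\not\equiv0$, then $Kf>0$.* For $D=\infty$ we have $Lf=\int f/\int g$. For $D<\infty$, the bound $g\le1$ and comparison give $Lf\ge\ell\int_0^\infty\!\int_\Gamma p_\ell(\tau,\cdot,y)f(y)\,dy\,d\tau>0$.
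* *$Kf=f$ if and only if $f\in\mathbb Rg$.* If $Kf=f$, take $\chi=z$ in (1.1) to see that $z$ is constant. Conversely, $Lg=1$.

Eliminating $v$ from the stationary problem gives $a_6w|_\Gamma=L(\mu\xi)$. The problem becomes

$$\Delta u=(I-K)(\mu\xi),\qquad u\ge0,\quad0\le\xi\le1,\quad u\xi=u.\tag{3.1}$$

A solution of each mass $m>0$ exists by [1]. It lies in $W^{2,p}(\Gamma)$ for all $p<\infty$.

**Uniqueness.** This is due to [2]. We include a short proof for continuous $c$. Given two solutions of equal mass, put

$$\rho=u_1-u_2,\qquad f=\mu(\xi_1-\xi_2),\qquad A=\{\rho>0\}\cup\{f>0\}.$$

Then $f\ge0$ and $\rho\ge0$ on $A$. Testing with $\min(\rho_+/s,1)$ and letting $s\downarrow0$ gives $\int_{\{\rho>0\}}\Delta\rho\le0$. Also $\Delta\rho=0$ a.e. on $\{\rho=0\}$. Therefore

$$0\ge\int_A\Delta\rho=\int f_+-\int_AKf=\int_{\Gamma\setminus A}K(f_+)+\int_AK(f_-).$$

If $\rho\not\equiv0$, then both $A$ and $\Gamma\setminus A$ have positive area, because $\bar\rho=0$. This forces $f=0$ and $\Delta\rho=0$, a contradiction. So $\rho=0$ and $f\in\mathbb Rg$. Since $f$ vanishes on $\{u_1>0\}$, we get $f=0$.

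**Part (a).** For $m\ge m_*$, the pair $(u_*+(m-m_*)/|\Gamma|,\,1)$ solves (3.1). Conversely, if $\xi\equiv1$, then $u-u_*$ is a nonnegative constant, so $m\ge m_*$. Thus for $m<m_*$ we have $\xi<1$, and hence $u=0$, on a set of positive area.

Finally, $m_*=0$ if and only if $K\mu=\mu$. This holds if and only if $\mu/g=a_4a_5/c$ is constant.

**Part (b).** Put $Z=\{u=0\}$, $f=\mu(1-\xi)$ and $q=\int f>0$. Then $0\le f\le a_4\mathbf 1_Z$ and

$$-\Delta(u-u_*)=f-Kf.$$

By symmetry of $L$ and its $L^4\to C$ bound,
$$\Big|\int\mathcal G(x,\cdot)Kf\Big|=\Big|\int f\,L\big(g\,\mathcal G(x,\cdot)\big)\Big|\le Cq.$$
So (F4) gives, uniformly in $x$,

$$u(x)-u_*(x)+\frac\delta{|\Gamma|}=\frac1{2\pi}\int\log\frac1{|x-y|}\,f(y)\,dy+O(q).\tag{3.2}$$

Evaluate (3.2) at a zero of $u_*$. Since $u\ge0$ and $\int\log_+(\sqrt q/|x-y|)\,dy\le Cq$, we obtain

$$\frac\delta{|\Gamma|}\le\frac q{4\pi}\log\frac1q+Cq.\tag{3.3}$$

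As $q\le a_4|\Gamma|$, this implies $\delta\le C\sqrt q$. Inserting that bound in the logarithm yields

$$q\ge\frac{\delta}{C\log(e+1/\delta)}.\tag{3.4}$$

Since $q\le a_4|Z|$, part (b) follows.

**Part (c).** The function $\Delta u_*=\mu-K\mu$ is continuous. If $\Delta u_*(x_0)\le0$, then $u_*-\frac\nu2|x-x_0|^2$ would be superharmonic near $x_0$ with a strict minimum there. Hence $\Delta u_*(x_0)>0$.

As $\delta\downarrow0$, the pairs $(u,\xi)$ are bounded in $H^2\times L^\infty$, and every weak limit solves (3.1) with mass $m_*$. By uniqueness $\xi\overset*\rightharpoonup1$, so $q\to0$.

The right side of (3.2) is at least $-Cq$. Thus $u_*\le C(\delta+q)$ on $Z$, and $Z\subset B(x_0,C\sqrt{\delta+q})$. Evaluating (3.2) at a point of $Z$ now gives

$$\frac\delta{|\Gamma|}\ge\frac q{4\pi}\log\frac1{\delta+q}-Cq.\tag{3.5}$$

In particular $q=o(\delta)$. Together with (3.4), this shows that the logarithms in (3.3) and (3.5) are both $(1+o(1))\log(1/\delta)$. Hence

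$$q=\Big(\frac{4\pi}{|\Gamma|}+o(1)\Big)\frac{\delta}{\log(1/\delta)}.$$

Almost everywhere on $Z$ we have $\Delta u=0$, that is, $f=\Delta u_*+Kf$. Since $\|Kf\|_\infty\le C\|f\|_4\to0$ and $Z$ shrinks to $x_0$, we get $q=(\Delta u_*(x_0)+o(1))|Z|$. ∎

## 4. Uniform exponential contraction

### 4.1 A linear mixing estimate

Put $\gamma_1=c_1+a_1+a_2$. For $Y=(\rho,\sigma,\omega)$ consider

$$\begin{aligned}
\partial_t\rho&=\Delta\rho-b\rho+\gamma\sigma,\\
\varepsilon\partial_t\sigma&=\varepsilon\Delta\sigma+b\rho-(\gamma+a_5)\sigma+a_6\omega,\\
\varepsilon\partial_t\omega&=D\Delta\omega,\qquad D\partial_n\omega=a_5\sigma-a_6\omega .
\end{aligned}\tag{4.1}$$

The coefficients are arbitrary measurable functions of $(x,t)$ with

$$0\le b\le a_4/\varepsilon,\qquad c_0\le\gamma\le\gamma_1.\tag{4.2}$$

This system is well posed in $L^2$. It preserves nonnegativity, as one sees by testing with the negative parts and using Gronwall's lemma. It conserves the signed mass $\int\rho+\varepsilon\int\sigma+\varepsilon\int_\Omega\omega$. Hence $\|Y(t)\|_\varepsilon$ is continuous and nonincreasing. Write

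$$R(Y)=\varepsilon\|\sigma\|_1+\varepsilon\|\omega\|_{L^1(\Omega)}.$$

**Lemma 6.** There is a structural $\kappa\in(0,1]$ such that every nonnegative solution of (4.1) satisfies
$$\rho(t+\varepsilon)\ge\kappa\Big(e^{\varepsilon\Delta}\rho(t)+\frac{R(Y(t))}{|\Gamma|}\Big).$$

*Proof.* All $\kappa_i$ below are positive and structural. For $D<\infty$ we first show that

$$p_\ell(Ds,x,y)\ge\kappa_0\qquad\text{for }\tfrac14\le s\le1.\tag{4.3}$$

At $\tau_0=D_0/4$, (F3) gives $p_\ell(\tau_0,\cdot,\cdot)\ge\min p_{a_6/D_0}(\tau_0,\cdot,\cdot)>0$. Choose $0\le\Theta\in C^2(\overline\Omega)$ with $\partial_n\Theta=1$. The function $\exp(-\ell\Theta-\ell\tau\|\Delta\Theta\|_\infty)$ satisfies the Robin condition and is a subsolution of the heat equation. Comparison for $\tau\ge\tau_0$ gives (4.3), because $\ell Ds\le a_6$.

Now parametrize time as $t+\varepsilon s$ with $s\in[0,1]$, and put $R=R(Y(t))$. Integrating the second equation gives $\|\sigma(s)\|_1\ge e^{-\gamma_1-a_5}\|\sigma(0)\|_1$. For $D<\infty$,

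$$\omega(s,x)=\int_\Omega p_\ell(Ds,x,y)\,\omega(0,y)\,dy+a_5\int_0^s\!\!\int_\Gamma p_\ell(D(s-s'),x,y)\,\sigma(s',y)\,dy\,ds'.$$

Keeping only $s'\le\frac14$ and using (4.3), we get $\omega\ge\kappa_1R/\varepsilon$ for $s\in[\frac12,1]$. For $D=\infty$ the same bound follows from $|\Omega|\,\partial_s\omega=a_5\int\sigma-a_6|\Gamma|\omega$.

Next, the inequality $\partial_s\sigma\ge\varepsilon\Delta\sigma-(\gamma_1+a_5)\sigma+a_6\omega$ gives $\sigma\ge\kappa_2R/\varepsilon$ for $s\in[\frac34,1]$. Finally, $\partial_s\rho\ge\varepsilon\Delta\rho-a_4\rho+\varepsilon c_0\sigma$ gives
$$\rho|_{s=1}\ge e^{-a_4}\big(e^{\varepsilon\Delta}\rho|_{s=0}+c_0\kappa_2R/4\big).\qquad∎$$

**Proposition 7.** There is a structural $\lambda>0$ such that every solution of (4.1)–(4.2) with zero signed mass satisfies $\|Y(t)\|_\varepsilon\le2e^{-\lambda t}\|Y(0)\|_\varepsilon$.

The idea is as follows. If the norm barely decreases, then little mass can pass through $(\sigma,\omega)$. In that case $\rho$ nearly solves the heat equation, which does decrease the norm.

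*Proof.* Write $E(t)=\|Y(t)\|_\varepsilon$, $R(t)=R(Y(t))$ and $d(t)=E(t)-E(t+\varepsilon)\ge0$. Set

$$r=\rho-\bar\rho,\qquad P(t)=e^{\varepsilon\Delta}r(t),\qquad\theta(t)=\min\big(|\{P(t)>0\}|,\,|\{P(t)<0\}|\big).$$

*Step 1: cancellation.* Split $Y(t)=Y_+-Y_-$ componentwise, and put
$$P^\pm=e^{\varepsilon\Delta}(\rho_\pm(t))+\frac{R(Y_\pm)}{|\Gamma|}.$$
Then $\int(P^++P^-)=E(t)$. Because the signed mass vanishes, $P^+-P^-=P(t)$.

Evolve $Y_+$ and $Y_-$ separately up to time $t+\varepsilon$. Each keeps its mass. The identity $|x-y|=x+y-2\min(x,y)$ and Lemma 6 give

$$d(t)\ge2\kappa\int\min(P^+,P^-).$$

This integral equals $\frac12(E(t)-\|P(t)\|_1)$. Its integrand is at least $R(Y_+)/|\Gamma|$ on $\{P<0\}$, and at least $R(Y_-)/|\Gamma|$ on $\{P>0\}$. Hence

$$\|P(t)\|_1\ge E(t)-\frac{d(t)}\kappa,\qquad\theta(t)R(t)\le\frac{|\Gamma|}{2\kappa}\,d(t).\tag{4.4}$$

*Step 2: comparison with the heat flow.* Testing the first equation with approximations of $\operatorname{sgn}\rho$ gives

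$$\int_{t/2}^t\|b\rho\|_1\le\|\rho(t/2)\|_1-\|\rho(t)\|_1+\int_{t/2}^t\|\gamma\sigma\|_1 .$$

Here $\|\rho\|_1=E-R$ and $\|\gamma\sigma\|_1\le\gamma_1R/\varepsilon$. Apply Duhamel's formula to $\rho$ and subtract the mean. This yields

$$\|r(t)-e^{(t/2)\Delta}r(t/2)\|_1\le2\big(E(t/2)-E(t)+Q(t)\big),\tag{4.5}$$

where $Q$ is the continuous function
$$Q(t)=R(t)+\frac{2\gamma_1}\varepsilon\int_{t/2}^tR(s)\,ds.$$

*Step 3: bootstrap.* Define

$$t_*=32C_\Gamma|\Gamma|,\qquad B=\frac{t_*}{2\kappa},\qquad\lambda=\min\Big(\frac\kappa{16(t_*+1)},\ \frac1{32B(1+4\gamma_1)}\Big).$$

We claim that the following is impossible:

$$E(0)=1\quad\text{and}\quad E(t)\ge1-\lambda t\ \text{ for all }t\in[0,t_*+1].\tag{4.6}$$

Assume (4.6) and let $t\le t_*$. Then $d(t)\le\lambda(t+\varepsilon)\le\kappa/16$, so (4.4) gives $\|P(t)\|_1\ge3/4$. Since $P(t)$ has mean zero, its positive and negative parts each have integral at least $3/8$.

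Call $t\in[0,t_*]$ *good* if $t=0$ or $Q(t)\le1/16$. At a good time, $P(t)$ is within $1/4$ in $L^1$ of $e^{(t/2+\varepsilon)\Delta}r(t/2)$. This is trivial for $t=0$ and follows from (4.5) otherwise. By (F1) and $\|r\|_1\le2$, the latter function is bounded in absolute value by $4C_\Gamma/(t+\varepsilon)$. Integrating over $\{P>0\}$ and over $\{P<0\}$ gives
$$\frac38\le\frac14+\frac{4C_\Gamma\,\theta(t)}{t+\varepsilon}.$$
Combining this with (4.4), we find at every good time

$$\theta(t)\ge\frac{t+\varepsilon}{32C_\Gamma},\qquad R(t)\le B\,\frac{d(t)}{t+\varepsilon}\le B\lambda.\tag{4.7}$$

Suppose all times in $[0,t]$ are good. We have

$$\int_{t/2}^td(s)\,ds=\int_{t/2}^{t/2+\varepsilon}E-\int_t^{t+\varepsilon}E\le\varepsilon\lambda(t+\varepsilon).$$

So (4.7) gives $\varepsilon^{-1}\int_{t/2}^tR\le2B\lambda$, and therefore

$$Q(t)\le B(1+4\gamma_1)\lambda\le1/32.$$

This applies in particular at $t=0$. By continuity, $Q$ cannot reach $1/16$ on $[0,t_*]$, so $t_*$ is good. But then (4.7) gives $\theta(t_*)>|\Gamma|$, which is absurd. The claim follows.

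*Step 4: iteration.* The class (4.2) is invariant under time shifts. So whenever $E(t_0)>0$, Step 3 provides $\tau\in(0,t_*+1]$ with $E(t_0+\tau)\le e^{-\lambda\tau}E(t_0)$.

Given $t$, let $t_0$ be the largest $s\in[0,t]$ with $E(s)\le e^{-\lambda s}E(0)$. If $E(t_0)=0$, then $E(t)=0$. Otherwise maximality forces $t-t_0<t_*+1$, and
$$E(t)\le E(t_0)\le e^{1/16}e^{-\lambda t}E(0).\qquad∎$$

### 4.2 Proof of Theorem 2(a) and (b)

We have

$$-\partial_UF_\varepsilon=\frac\varepsilon{(\varepsilon+U)^2}\Big(a_4-\varepsilon a_2v\,\frac{a_3(\varepsilon+U)^2}{(\varepsilon a_3+U)^2}\Big).$$

The last fraction is at most $\max(a_3,1/a_3)$. So (1.2) gives $0\le-\partial_UF_\varepsilon\le a_4/\varepsilon$ on admissible states. Therefore $Y=X_1-X_2$ solves (4.1)–(4.2), with

$$\gamma=\gamma_\varepsilon(U_1),\qquad b=-\int_0^1\partial_UF_\varepsilon\big(U_2+s(U_1-U_2),v_2\big)\,ds.$$

Proposition 7 gives (a). For unequal masses, $\|X_1-X_2\|_\varepsilon$ is still nonincreasing.

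For (b), let $X$ start from $(m/|\Gamma|,0,0)$. By (a), $\|X(t+s)-X(t)\|_\varepsilon\le4me^{-\lambda t}$ for all $s\ge0$, so $X(t)$ converges in $L^1$. Since $F_\varepsilon$ and $\bar U$ are bounded, $U(t)$ is bounded in $L^2$. The limit is thus admissible, and by (a) it is a fixed point of the flow. Uniqueness follows from (a) and Lemma 5(2).

Now let $v(0),w(0)$ be merely bounded. The solution exists by Lemma 5 with a larger $V$. Since $F_\varepsilon\ge c_0v-a_4$, the pair $\big(v-\frac{a_4}{c_0},\,w-\frac{a_4a_5}{a_6c_0}\big)$ is a subsolution of the last two lines of (4.1) with $b=0$ and $\gamma=c_0$. That cooperative system has the positive supersolution

$$e^{-\nu t}\Big(1,\ \frac{a_5+c_0/2}{a_6}\,(1-\delta|x|^2)\Big),$$

if first $\delta>0$ and then $\nu>0$ are chosen small. For $D=\infty$ take $\delta=0$. Compare with a multiple of this supersolution. Since $V>a_4/c_0$, the solution becomes admissible in finite time. ∎

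## 5. The fast-reaction limit

In this section $c$ is Lipschitz, and constants may depend on its Lipschitz constant.

### 5.1 An identity for the error

Let $(U_\varepsilon,v_\varepsilon,w_\varepsilon)$ be an admissible solution of (S$_\varepsilon$), and let $(u,v,w,\xi)$ solve (S$_0$). Put

$$\rho=U_\varepsilon-u,\quad\sigma=v_\varepsilon-v,\quad\omega=w_\varepsilon-w,\quad\eta=\beta_\varepsilon(U_\varepsilon)-\xi,\quad j=a_5\sigma-a_6\omega.$$

Let $G=c\sigma-a_4\eta+e_\varepsilon$, where $e_\varepsilon=(\gamma_\varepsilon(U_\varepsilon)-c)v_\varepsilon$. By Lemma 5, $|e_\varepsilon|\le C\varepsilon$ and $|G|\le C$. Subtracting the equations gives

$$\begin{gathered}
\partial_t\rho-\Delta\rho=G,\qquad\varepsilon(\partial_t-\Delta)v_\varepsilon=-G-j,\\
\varepsilon\langle\partial_tw_\varepsilon,\chi\rangle+D\int_\Omega\nabla\omega\cdot\nabla\chi=\int j\chi .
\end{gathered}\tag{5.1}$$

For $r\in H^1(\Gamma)$ with $\bar r=0$, test these three equations with

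$$\phi=\frac rg+\ell Tr,\qquad\psi=r+\ell Tr,\qquad\chi=\ell\,\mathcal Er,$$

respectively. On $\Gamma$ we have $\phi-\psi=a_5r/c$ and $\psi-\chi=r$. Also $D\int_\Omega\nabla\omega\cdot\nabla\chi=a_6\int\omega r$, both sides being zero if $D=\infty$. When we add the equations, all terms containing $\sigma$ or $\omega$ cancel. With $h=a_4a_5/c$, we obtain

$$I+\int\nabla\rho\cdot\nabla\phi+\varepsilon\int\nabla v_\varepsilon\cdot\nabla\psi+\int h\eta r=\int\frac{a_5}c\,e_\varepsilon r,\tag{5.2}$$

where $I=\langle\partial_t\rho,\phi\rangle+\varepsilon\langle\partial_tv_\varepsilon,\psi\rangle+\varepsilon\langle\partial_tw_\varepsilon,\chi\rangle$.

Since $u\xi=u$ and $\xi\le1$,

$$\eta\rho\ge-(1-\beta_\varepsilon(U_\varepsilon))\,U_\varepsilon\ge-\varepsilon.\tag{5.3}$$

Suppose now that $|\bar\rho|\le C\varepsilon$, and take $r=\rho-\bar\rho$. By (F2) and Poincaré's inequality,
$$\int\nabla\rho\cdot\nabla\phi\ge\|\nabla r\|_2^2-C\|r\|_2\|\nabla r\|_2,\qquad\|\nabla\psi\|_2\le C\|\nabla r\|_2.$$
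By (5.3), $\eta r\ge|\eta\rho|-C\varepsilon$. Hence (5.2) implies

$$I+\tfrac12\|\nabla r\|_2^2+\frac{a_4a_5}{c_1}\|\eta\rho\|_1\le C\big(\|r\|_2^2+\varepsilon+\varepsilon^2\|\nabla v_\varepsilon\|_2^2\big).\tag{5.4}$$

Testing the equation for $v_\varepsilon$ with $v_\varepsilon$ also gives

$$\frac\varepsilon2\frac d{dt}\|v_\varepsilon\|_2^2+\varepsilon\|\nabla v_\varepsilon\|_2^2\le C.\tag{5.5}$$

**Lemma 8.** If $U_\varepsilon(0)=u(0)$, then for every $t_1>0$ we have $\sup_{t\le t_1}\|\rho(t)\|_2\le C(t_1)\sqrt\varepsilon$. The constant does not depend on the admissible initial data.

*Proof.* Conservation of mass and the bounds on $v_\varepsilon,w_\varepsilon$ give $|\bar\rho|\le C\varepsilon$. Since $\rho(0)=0$ and $|G|\le C$, maximal $L^2$-regularity bounds $\rho$ in $H^1(0,t_1;L^2)$ by $C(t_1)$. The same bound then holds for $r,\phi,\psi,\chi$. By the symmetry of $T$,

$$I=\frac12\frac d{dt}\int r\phi-\frac12\int r^2\,\partial_t(1/g)+\Big[\frac{d\bar\rho}{dt}\int\phi+\varepsilon\langle\partial_tv_\varepsilon,\psi\rangle+\varepsilon\langle\partial_tw_\varepsilon,\chi\rangle\Big].$$

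Integrate the bracket by parts in time. Since $\bar\rho$, $\varepsilon v_\varepsilon$ and $\varepsilon w_\varepsilon$ are $O(\varepsilon)$, its integral over $[0,t]$ has absolute value at most $C(t_1)\varepsilon$. Moreover $\int r\phi\ge\|r\|_2^2$, because $g\le1$ and $T\ge0$. So (5.4) and (5.5) give

$$\|r(t)\|_2^2\le C(t_1)\,\varepsilon+C\int_0^t\|r\|_2^2\,ds.$$

Gronwall's lemma finishes the proof. ∎

### 5.2 Proof of Theorem 2(c) and Theorem 3(a)

By Lemma 5, (S$_0$) has a solution for every nonnegative $u(0)\in L^2$. By Lemma 8, any such $u$ is the limit of the functions $U_\varepsilon$ with data $(u(0),0,0)$. Letting $\varepsilon\to0$ in Theorem 2(a) proves Theorem 2(c). In the same way, $\|u_1-u_2\|_1$ is nonincreasing for arbitrary masses $m_1,m_2$.

We can change $u_1(s)$ by $|m_1-m_2|$ in $L^1$ to a nonnegative function of mass $m_2$. Combining the two contraction properties gives, for $t\ge s$,

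$$\|u_1(t)-u_2(t)\|_1\le2e^{-\lambda(t-s)}\|u_1(s)-u_2(s)\|_1+3|m_1-m_2|.\tag{5.6}$$

By $L^1$-contraction, it suffices to prove Theorem 3(a) when $U_\varepsilon(0)=u(0)$. Choose $t_1$ with $2e^{-\lambda t_1}=\frac12$, and put $y_n=\|\rho(nt_1)\|_1$. Let $u^n$ solve (S$_0$) starting from $U_\varepsilon(nt_1)$ at time $nt_1$. Its mass differs from that of $u$ by $O(\varepsilon)$.

Lemma 8 gives $\|U_\varepsilon-u^n\|_1\le C\sqrt\varepsilon$ on $[nt_1,(n+1)t_1]$. With (5.6), we get
$$y_{n+1}\le\tfrac12y_n+C\sqrt\varepsilon.$$
Since $y_0=0$, it follows that $y_n\le2C\sqrt\varepsilon$ for all $n$. At intermediate times, $\|\rho(t)\|_1\le y_n+C\sqrt\varepsilon$. ∎

### 5.3 Proof of Theorem 3(b)

Both solutions are now stationary with mass $m$, so $|\bar\rho|\le C\varepsilon$ and $I=0$.

*The $H^1$ bound.* Let $\tilde u$ solve (S$_0$) with $\tilde u(0)=U_\varepsilon$. Theorem 3(a) and (5.6) give

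$$\sup_t\|U_\varepsilon-\tilde u(t)\|_1\le C\sqrt\varepsilon,\qquad\limsup_{t\to\infty}\|\tilde u(t)-u\|_1\le C\varepsilon.\tag{5.7}$$

Hence $\|\rho\|_1\le C\sqrt\varepsilon$. In (5.4), use (5.5) and the inequality $\|r\|_2^2\le s\|\nabla r\|_2^2+C_s\|r\|_1^2$ with $s$ small. This gives

$$\|\rho\|_{H^1}^2+\|\eta\rho\|_1\le C\varepsilon.\tag{5.8}$$

*A scalar equation for $\rho$.* By (5.1), $j=\Delta(\rho+\varepsilon v_\varepsilon)$, and $a_6\omega=\alpha+\ell Tj$ on $\Gamma$ for some constant $\alpha$. So $a_5\sigma=j+\alpha+\ell Tj$. Multiplying $-\Delta\rho=G$ by $a_5/c$, we find

$$-\operatorname{div}(g^{-1}\nabla\rho)+h\eta=\alpha+\operatorname{div}J+f,\tag{5.9}$$

where
$$J=\varepsilon\nabla v_\varepsilon,\qquad f=\ell Tj-\nabla(g^{-1})\cdot\nabla\rho+\frac{a_5}{c}e_\varepsilon.$$

By (F2), (5.5) and (5.8), $\|f\|_2\le C\sqrt\varepsilon$. Since $|\varepsilon\Delta v_\varepsilon|\le C$, the Gagliardo–Nirenberg inequality gives
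$$\|J\|_4^2\le C\|\varepsilon v_\varepsilon\|_\infty\|\varepsilon v_\varepsilon\|_{H^2}\le C\varepsilon.$$
Testing (5.9) with $|\rho|$ and using (5.8) then yields

$$|\alpha|\,\|\rho\|_1\le C\varepsilon.\tag{5.10}$$

*The $L^\infty$ bound.* We use Stampacchia's truncation method. Put $A_k=\{|\rho|>k\}$ and $\zeta_k=(|\rho|-k)_+$. Choose $k_0=C_0\sqrt\varepsilon$, with $C_0\ge1$ so large that $|A_{k_0}|\le|\Gamma|/2$. We may assume $|A_{k_0}|>0$. For $k\ge k_0$ put $y(k)=|A_k|/|A_{k_0}|\le1$. By (5.10) and Chebyshev's inequality,

$$|\alpha|\,|A_k|\le C\sqrt\varepsilon\,y(k).$$

Since $\zeta_k$ vanishes on at least half of $\Gamma$, the two-dimensional Sobolev–Poincaré inequality gives

$$\|\zeta_k\|_2\le C\|\nabla\zeta_k\|_1\le C|A_k|^{1/2}\|\nabla\zeta_k\|_2.\tag{5.11}$$

On $A_k$, (5.3) gives $\eta\operatorname{sgn}\rho\ge-\sqrt\varepsilon$. Test (5.9) with $\zeta_k\operatorname{sgn}\rho$ and use (5.11):

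$$\|\nabla\zeta_k\|_2\le C\Big((|\alpha|+\sqrt\varepsilon)|A_k|+\|f\|_2|A_k|^{1/2}+\|J\|_4|A_k|^{1/4}\Big)\le C\sqrt\varepsilon\,y(k)^{1/4}.$$

Applying (5.11) once more, we obtain for $k'>k$
$$(k'-k)^2\,y(k')\le C_1\varepsilon\,y(k)^{3/2}.$$
Put $k_n=k_0+8\sqrt{C_1\varepsilon}\,(1-2^{-n})$. Induction gives $y(k_n)\le16^{-n}$. Hence $\|\rho\|_\infty\le k_0+8\sqrt{C_1\varepsilon}$. ∎

### 5.4 Proof of Theorem 3(c)

We adapt the example of [1, Remark 3.8]. Choose a smooth $u\ge0$, $u\not\equiv0$, whose zero set $Z$ has positive area. Define

$$a_6w=1+\ell\,\mathcal E\Delta u,\qquad a_5v=a_6w+\Delta u,\qquad c=\frac{a_4-\Delta u}v,\qquad\xi=1.$$

If $u$ is first multiplied by a small constant, then $v,w,c$ are smooth and positive. Substitution shows that $(u,v,w,\xi)$ is a steady state of (S$_0$). Choose $c_0,c_1,V$ to fit this signal. For small $\varepsilon$, let $U_\varepsilon$ be the steady state of the same mass. Then $\eta=-\varepsilon/(\varepsilon+U_\varepsilon)$.

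In (5.2) take a fixed smooth $r$ with $\bar r=0$ and $r=1$ on $Z$. Moving all derivatives onto $\phi$ and $\psi$ gives

$$\int\frac{\varepsilon\,hr}{\varepsilon+U_\varepsilon}\le C(\|\rho\|_1+\varepsilon).$$

On the compact set $\{r\le0\}$ we have $u>0$. By Theorem 3(b), $U_\varepsilon$ is bounded below there by a positive constant for small $\varepsilon$. That set therefore contributes $O(\varepsilon)$, and so
$$\int_Z\frac{\varepsilon}{\varepsilon+U_\varepsilon}\le C(\|\rho\|_1+\varepsilon).$$
Since $U_\varepsilon=\rho$ on $Z$, the Cauchy–Schwarz inequality gives

$$\varepsilon|Z|^2\le\int_Z(\varepsilon+U_\varepsilon)\int_Z\frac\varepsilon{\varepsilon+U_\varepsilon}\le C(\|\rho\|_1+\varepsilon)^2.$$

Thus $\|\rho\|_1\ge\sqrt\varepsilon/C$ for small $\varepsilon$, and the order in (b) is optimal. By the second bound in (5.7), $\sup_t\|U_\varepsilon-\tilde u(t)\|_1\ge\|\rho\|_1-C\varepsilon$. So the order in (a) is optimal too. ∎

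### 5.5 Proof of Corollary 4

By Theorem 1(a), $\min u=(m-m_*)_+/|\Gamma|$. The first claim follows from Theorem 3(b).

If the second claim fails, there are $\varepsilon_n\to0$ with $|\{U_{\varepsilon_n}\le n\varepsilon_n\}|<1/n$. Then $\beta_{\varepsilon_n}(U_{\varepsilon_n})\to1$ in $L^1$. Lemma 5(3) produces a steady state of (S$_0$) with mass $m$ and $\xi\equiv1$. As shown in the proof of Theorem 1(a), this forces $m\ge m_*$, a contradiction. ∎
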